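# The Erdős–Sós theorem for Berge trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for all $r$ and $k$, the average degree that forces an $r$-uniform hypergraph to contain a Berge copy of every tree with $k$ edges. We prove the conjecture of Győri, Salia, Tompkins and Zamora on Berge trees in multi-hypergraphs, including its equality case. We also extend their sharp bound for non-star trees in simple hypergraphs from $r\ge k(k-2)$ to $r\ge 3k-5$. The proofs keep the edges of an embedded tree distinct by a random ordering, and keep its vertices distinct by a dimension count in an exterior algebra.

## 1. Introduction

A hypergraph $H=(V,E)$ may have repeated edges unless it is called *simple*. We write $n=|V|$, and $d(v)$ for the number of edges containing $v$. A *Berge copy*, or just a *copy*, of a graph or hypergraph $R$ in $X\subseteq E$ is a pair of injections $\varphi:V(R)\to V$ and $\psi:E(R)\to X$ such that $\varphi(A)\subseteq\psi(A)$ for every edge $A$ of $R$.

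### Previous results

The Turán problem for Berge paths is well understood. Győri, Katona and Lemons [3] and Davoodi, Győri, Methuku and Tompkins [1] proved the analogue of the Erdős–Gallai theorem. The connected version, studied by Győri, Salia and Zamora [6] among others, has now been settled for large $n$; see Li and Luo [8]. The paper [6] closes by asking about Berge trees, and describes these questions as harder and widely open.

Let $T$ be a tree with $k$ edges, and let $H$ be $r$-uniform with no copy of $T$. The best previous results for general trees are as follows.

* For simple graphs, the Erdős–Sós bound $|E|\le(k-1)n/2$ was proved in 2026 by GPT-6 Astra; see Riordan and Scott [10].
* Gerbner, Methuku and Palmer [2] showed that the Erdős–Sós bound implies, for simple $H$ and $r\ge3$, the sharp bound $|E|\le\frac nk\binom kr$ when $k\ge r+2$. For $k\le r+1$ their argument gives only $(k-1)n/2$. For $k\le r$ they also proved the bound $(\Delta(T)-1)n$.
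* Győri, Salia, Tompkins and Zamora [5] proved $|E|\le(k-1)n/r$ when $r\ge(k-1)(k-2)$. If $H$ is simple, $T$ is not a star and $r\ge k(k-2)$, they proved $|E|\le(k-1)n/(r+1)$.

Conjecture 1 of [5] states that the bound $(k-1)n/r$ holds for all $r\ge k+1$, and that for non-stars the only extremal hypergraphs consist of disjoint edges of multiplicity $k-1$. This range is the largest possible, since for $r\le k$ one edge can be repeated indefinitely. The case of paths was proved in [4].

### New results

We prove the conjecture, without assuming uniformity.

**Theorem 1.** *Let $T$ be a tree with $k\ge1$ edges. If every edge of $H$ has at least $k+1$ vertices and $H$ has no copy of $T$, then*
$$\sum_{e\in E}|e|\le(k-1)n .$$
*If $T$ is not a star, equality holds if and only if $H$ consists of disjoint edges covering $V$, each with multiplicity $k-1$.*

For simple hypergraphs we obtain the Erdős–Sós theorem in every uniformity. The new range is $r\ge k-1$.

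**Theorem 2.** *Let $r,k\ge2$. Every simple $r$-uniform hypergraph with average degree greater than*
$$\max\left\{k-1,\binom{k-1}{r-1}\right\}$$
*contains a copy of every tree with $k$ edges.*

This is best possible for all $r$ and $k$. For $k\ge r+1$, take the complete $r$-uniform hypergraph on $k$ vertices. For $k\le r$, take any simple $(k-1)$-regular $r$-uniform hypergraph, which has no $k$-edge star.

For trees other than stars we get the sharper bound of [5] in a linear range instead of a quadratic one. Call the non-leaf vertices of a tree *internal*.

**Theorem 3.** *Let $T$ be a tree with $k$ edges and $m\ge2$ internal vertices. Suppose $r\ge k+2m-3$, which holds whenever $r\ge3k-5$. Then a simple $r$-uniform hypergraph with no copy of $T$ satisfies*
$$|E|\le\frac{(k-1)n}{r+1}.$$
*Equality is attained by disjoint $(r+1)$-sets, each containing $k-1$ edges. These are the only extremal hypergraphs unless $T$ is a double star whose two centres have equal degree.*

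For non-stars with $k\le r<k+2m-3$ we do not determine the exact constant. There Theorem 2 is within a factor $1+1/r$ of this construction.

The basic inequality holds for a much wider class of trees. For $t\ge1$, a *$t$-tree* is a hypergraph without isolated vertices whose edges have size at least $t$ and form the nodes of a tree $Q$ such that

1. for each vertex, the edges containing it form a subtree of $Q$;
2. edges adjacent in $Q$ share exactly $t$ vertices.

Ordinary trees are $1$-trees, and $(t+1)$-uniform tight trees are $t$-trees. Let $\partial_tH$ be the family of $t$-sets contained in an edge of $H$.

**Theorem 4.** *Let $T$ be a $t$-tree with $k$ edges and $m$ vertices. If every edge of $H$ has at least $m$ vertices and $H$ has no copy of $T$, then*
$$\sum_{e\in E}\binom{|e|}{t}\le(k-1)\,|\partial_tH| .$$

This is sharp for every $T$: take sets that pairwise share fewer than $t$ vertices, and repeat each $k-1$ times. For tight trees it is a large-uniformity Berge counterpart of Kalai's conjecture, which was recently proved [9].

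### The method

We order the edges of $H$ at random. The block exchange in Lemma 7 and the telescoping step after it are adapted from GPT-6 Astra's proof of the Erdős–Sós conjecture (see [10]). They keep the *edges* of a copy distinct. Treating the *vertices* by a second random ordering would incur a second loss and destroy sharpness.

Instead, we put the vertices in general position in $\mathbb R^m$ and measure a family of partial embeddings by the dimension of its span in the exterior algebra. Every edge contains a basis, so this one quantity can be computed inside any edge, and passing between edges loses nothing. Leading monomials in exterior algebras are a classical tool, for example in algebraic shifting [7]. Section 4 refines the argument with weights and combines it with the clusters introduced in [5].

## 2. Proof of Theorem 4

Fix $m$ and a hypergraph $H$ whose edges have size at least $m$. Identify $V$ with $\{1,\dots,n\}$, and put $\xi_v=(1,v,\dots,v^{m-1})\in\mathbb R^m$. Any $m$ of these vectors form a basis. For $S\subseteq V$ let $\xi_S=\bigwedge_{v\in S}\xi_v$, with the factors in increasing order.

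### Spaces of rooted copies

Let $R$ be a hypergraph with $p\le m$ vertices, and let $\rho\subseteq V(R)$ be a set of *roots*. For an injection $\sigma:\rho\to V$ and $X\subseteq E$, define
$$W_R(\sigma,X)=\operatorname{span}\{\xi_{\varphi(V(R))}:\ (\varphi,\psi)\text{ is a copy of $R$ in $X$ with }\varphi|_\rho=\sigma\}$$
and
$$\delta_R(\sigma,X)=\dim W_R(\sigma,X)\Big/\binom{m-|\rho|}{p-|\rho|}.$$
The denominator is the dimension of $\xi_{\sigma(\rho)}\wedge\Lambda^{p-|\rho|}\mathbb R^m$, which contains $W_R(\sigma,X)$. Thus $0\le\delta_R\le1$, and $\delta_R$ is nondecreasing in $X$.

For an $m$-set $B\subseteq V$, the elements $\xi_S$ with $S\subseteq B$ form a basis of the exterior algebra. The *leading set* of a nonzero element, with respect to $B$, is the set $S$ that maximizes $\sum_{v\in S}2^v$ among those with nonzero coefficient. We use two facts.

* By Gaussian elimination, the nonzero elements of a subspace $W$ have exactly $\dim W$ different leading sets.
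* If $w$ and $w'$ have disjoint leading sets $S$ and $S'$, then $w\wedge w'$ has leading set $S\cup S'$. Indeed, every other pair of terms has smaller total weight.

A *frame* for $R$ is a pair $(B,\lambda)$, where $B\subseteq V$ is an $m$-set and $\lambda:V(R)\to B$ is an injection. It restricts to a frame for each subhypergraph of $R$. We say that $X$ *supports* $(R,\rho)$ in this frame if $\lambda(V(R))$ is the leading set, with respect to $B$, of an element of $W_R(\lambda|_\rho,X)$. This does not require $\lambda$ itself to be the vertex map of a copy. Support is preserved when $X$ is enlarged or $\rho$ is shrunk.

**Lemma 5.** *Fix $X$, an $m$-set $B$ and an injection $\sigma:\rho\to B$. If $\lambda:V(R)\to B$ is a uniformly random injection extending $\sigma$, then $X$ supports $(R,\rho)$ in $(B,\lambda)$ with probability $\delta_R(\sigma,X)$.*

*Proof.* Every leading set of $W_R(\sigma,X)$ is a $p$-subset of $B$ containing $\sigma(\rho)$, and there are $\dim W_R(\sigma,X)$ of them. The set $\lambda(V(R))$ is uniform among all such $p$-subsets. ∎

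The important point is that this probability does not depend on $B$.

**Lemma 6 (gluing).** *Let $R$ be the union of edge-disjoint subhypergraphs $R_1,\dots,R_q$, and suppose that every vertex in two of them belongs to $\rho$. Put $\rho_i=\rho\cap V(R_i)$, and fix a frame $(B,\lambda)$. If $X_1,\dots,X_q\subseteq E$ are disjoint and each $X_i$ supports $(R_i,\rho_i)$, then $X=\bigcup_iX_i$ supports $(R,\rho)$.*

*Proof.* Choose $w_i\in W_{R_i}(\lambda|_{\rho_i},X_i)$ with leading set $\lambda(V(R_i))$. Write $w_i=\xi_{\lambda(\rho_i)}\wedge u_i$, where $u_i$ is a linear combination of elements $\xi_{\varphi_i(V(R_i)\setminus\rho_i)}$ coming from rooted copies of $R_i$ in $X_i$. Put
$$w=\xi_{\lambda(\rho)}\wedge u_1\wedge\dots\wedge u_q .$$

Each term in the expansion of $w$ comes from one rooted copy of each $R_i$. These copies use disjoint sets of edges, and their vertex maps combine to a map $\varphi:V(R)\to V$ extending $\lambda|_\rho$. If $\varphi$ is not injective, the term vanishes. Otherwise we have a copy of $R$, and the term is a multiple of $\xi_{\varphi(V(R))}$. Hence $w\in W_R(\lambda|_\rho,X)$.

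Now expand $u_i$ in the basis given by $B$, and delete all terms whose index sets meet $\lambda(\rho_i)$. This changes neither $w_i$ nor $w$, and the resulting element has leading set $\lambda(V(R_i)\setminus\rho_i)$. These sets are disjoint from each other and from $\lambda(\rho)$. So $w$ has leading set $\lambda(V(R))$. ∎

### Ordering the edges

Order $E$ uniformly at random. Let $X_e$ be the set of edges before $e$, and write $X+e$ for $X\cup\{e\}$. For set families $\mathcal A,\mathcal B$, let $\mathcal A\circ\mathcal B$ consist of all unions of a member of $\mathcal A$ and a disjoint member of $\mathcal B$.

**Lemma 7.** *For an edge $e$ and families $\mathcal A_1,\dots,\mathcal A_q$ of subsets of $E\setminus\{e\}$, where $q\ge1$,*
$$\Pr(X_e\notin\mathcal A_1\circ\dots\circ\mathcal A_q)\le\sum_i\Pr(X_e\notin\mathcal A_i).$$

*Proof.* It suffices to treat two families $\mathcal A,\mathcal B$. Take an ordering with $X_e\in\mathcal A\setminus(\mathcal A\circ\mathcal B)$. Write it as $P\,Y\,e\,Z$, where $P$ is the shortest initial segment, possibly empty, whose underlying set is in $\mathcal A$. Then $Y\notin\mathcal B$.

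Map this ordering to $Y\,e\,P\,Z$. The map is injective, since $P$ is recovered as the shortest segment starting just after $e$ that belongs to $\mathcal A$. Therefore $\Pr(X_e\in\mathcal A\setminus(\mathcal A\circ\mathcal B))\le\Pr(X_e\notin\mathcal B)$, which gives the claim. ∎

*Proof of Theorem 4.* Let $R$ be a $t$-tree with $j$ edges and at most $m$ vertices, and let $\rho$ be a $t$-subset of one of its edges. Define
$$L(R,\rho)=\sum_{e\in E}\ \sum_{\sigma:\rho\hookrightarrow e}\mathbb E\,[1-\delta_R(\sigma,X_e)].$$
Define $L^+(R,\rho)$ in the same way with $X_e+e$ in place of $X_e$. Put $N=t!\,|\partial_tH|$.

For a fixed ordering and a fixed $\sigma$, the increments $\delta_R(\sigma,X_e+e)-\delta_R(\sigma,X_e)$ are nonnegative and sum to at most $1$. There are $N$ relevant injections $\sigma$, so
$$L(R,\rho)\le L^+(R,\rho)+N.\tag{1}$$

We prove by induction on $j$ that
$$L^+(R,\rho)\le(j-1)N.\tag{2}$$

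Let $A$ be an edge of $R$ containing $\rho$. In any frame $(B,\lambda)$ with $B\subseteq e$, the set $\{e\}$ supports the one-edge hypergraph $A$ with root set $A$, and hence also with root set $\rho$. By Lemma 5, this proves (2) for $j=1$.

For $j>1$, delete the node $A$ from the tree $Q$ associated with $R$. The components give $t$-trees $R_1,\dots,R_q$ with $j-1$ edges in total. Each $\rho_i=A\cap V(R_i)$ is a $t$-subset of an edge of $R_i$, and the sets $V(R_i)\setminus A$ are disjoint.

Fix $e$ and a frame with $B\subseteq e$. Let $\mathcal A_i$ consist of the subsets of $E\setminus\{e\}$ that support $(R_i,\rho_i)$. Apply Lemma 6 to the pieces $A,R_1,\dots,R_q$ with root set $A$. It shows that $X_e+e$ supports $(R,\rho)$ whenever $X_e\in\mathcal A_1\circ\dots\circ\mathcal A_q$. By Lemma 7,
$$\Pr\big(X_e+e\text{ does not support }(R,\rho)\big)\le\sum_i\Pr\big(X_e\text{ does not support }(R_i,\rho_i)\big).$$

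Average this over all frames with $B\subseteq e$. Each of $\lambda|_\rho,\lambda|_{\rho_1},\dots,\lambda|_{\rho_q}$ is then a uniformly random injection into $e$. Apply Lemma 5, multiply by $t!\binom{|e|}t$, and sum over $e$. With (1) and the induction hypothesis, this gives
$$L^+(R,\rho)\le\sum_iL(R_i,\rho_i)\le\sum_i|E(R_i)|\,N=(j-1)N.$$

Finally, if $H$ has no copy of $T$, then $\delta_T=0$, so $L^+(T,\rho)=t!\sum_e\binom{|e|}t$. The theorem follows from (2). ∎

Taking $t=1$ proves the inequality in Theorem 1.

## 3. Proof of Theorem 2

From now on $T$ is an ordinary tree with $k\ge2$ edges, $m$ internal vertices and $\ell=k+1-m\ge2$ leaves. Its *skeleton* $T^\circ$ is obtained by deleting the leaves and keeping each leaf edge as an edge of size one. This is a $1$-tree with $m$ vertices and $k$ edges.

**Lemma 8.** *A copy of $T^\circ$ in $H$, with vertex set $S$, extends to a copy of $T$ in each of the following cases.*

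1. *All edges of $H$ have size at least $k+1$.*
2. *$H$ is simple and $k$-uniform.*
3. *$H$ is simple and $(k-1)$-uniform, $\ell\ge3$, and no $k$-set contains both $S$ and the images of all leaf edges.*

*Proof.* We need distinct representatives for the $\ell$ sets $e\setminus S$, where $e$ runs over the images of the leaf edges. In case 1 each set has size at least $\ell$. In case 2 each has size at least $\ell-1$, and any two have a union of size at least $\ell$. In case 3 each is nonempty, any two have a union of size at least $\ell-1$, and the union of all has size at least $\ell$. Hall's theorem applies in each case. ∎

For $r=2$, Theorem 2 is the Erdős–Sós theorem. For $r\ge3$ and $k\ge r+2$, it is the consequence of that theorem proved in [2] and stated in the introduction.

If $k\le r+1$, then $m\le r$, so Theorem 4 gives a copy of $T^\circ$. For $k\le r$, Lemma 8 finishes the proof.

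It remains to treat $k=r+1\ge4$, where the hypothesis is $|E|>n$. Passing to a component, assume that $H$ is connected. By [1], a simple $r$-uniform hypergraph with more than $n$ edges contains a Berge path with $r+1$ edges. So assume $\ell\ge3$.

Take a copy $(\varphi,\psi)$ of $T^\circ$ with vertex set $S$. By Lemma 8, we may assume that a $k$-set $U$ contains $S$ and the images of all leaf edges. Each edge of $H$ inside $U$ omits exactly one vertex of $U$, and different edges omit different vertices. This has the following consequence.

> (∗) Among any $q$ edges inside $U$, a given pair of vertices of $U$ lies in at least $q-2$. Given two different pairs, at least $q-1$ of the edges contain at least one of the pairs.

Call an edge of $T$ *outer* if its image is not contained in $U$. Both ends of an outer edge are internal.

**Case 1: no edge is outer.** Then all $k$ of the $r$-subsets of $U$ are edges. Since $H$ is connected and $|E|>n$, some further edge $f$ meets both $U$ and its complement. Delete a leaf $w$ of $T$, and map the remaining vertices bijectively to $U$ so that the neighbour of $w$ lands in $f$. By (∗) and Hall's theorem, the $k-1$ edges of $T-w$ can be assigned distinct edges inside $U$. Use $f$ for the last edge, and map $w$ into $f\setminus U$.

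**Case 2: some edge is outer.** Choose an outer edge $xx'$ such that the component $T'$ of $T-xx'$ containing $x'$ has no outer edge. Subject to this, choose $T'$ as large as possible. Let $f=\psi(xx')$, and let $yw$ be an edge of $T'$ with $w$ a leaf of $T$.

Exchange the images of $x'$ and $y$, doing nothing if $x'=y$. Assign $f$ to $yw$ and map $w$ into $f\setminus U$. Map the other $\ell-1$ leaves bijectively to $U\setminus S$. All other outer edges keep their images, since their ends have not moved.

Let $q\ge\ell\ge3$ be the number of non-outer edges of $T$. There remain $q$ unassigned edges of $T$, including $xx'$, and $q$ available edges inside $U$. By (∗), Hall's condition can fail only if one available edge contains none of the $q$ pairs. In that case the $q$ unassigned tree edges have a common vertex.

These edges include $xx'$ and all leaf edges of $T$ on the side of $x$, so the common vertex would be $x$. Then $T'$ would be the single edge $yw$, and the other component would be a star consisting of $\ell-1\ge2$ leaf edges. That star has no outer edge, contrary to the maximality of $T'$. So Hall's condition holds, and $H$ contains $T$. ∎

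## 4. A weighted inequality

In this section $T$ is not a star, so $m\ge2$ and $k\ge3$. Fix $r>m$ and put $\gamma=m/r$. Let $H$ be any hypergraph whose edges have size at least $r$.

We use the notation of Section 2 with a single root, and write $\delta_R(v,X)$ when the root is sent to $v$. If $R$ has root $x$, let $R^+$ be obtained by adding a new root $x^+$ and the edge $\{x,x^+\}$. For $v\in e$ and $X\subseteq E\setminus\{e\}$, put $I_R(v,e,X)=1$ if $X$ contains a copy of $R$ whose root is mapped into $e$ and whose vertex map avoids $v$. Otherwise put $I_R(v,e,X)=0$.

**Lemma 9.** *Suppose $R$ has at most $m-1$ vertices, $X\subseteq E\setminus\{e\}$, and $\omega_v\in[\gamma,1]$ for each $v\in e$. Then*
$$\sum_{v\in e}\omega_v\delta_R(v,X)\le\sum_{v\in e}\omega_v\delta_{R^+}(v,X+e)
\quad\text{and}\quad
\sum_{v\in e}\omega_v\delta_R(v,X)\le\sum_{v\in e}\omega_vI_R(v,e,X).$$

*Proof.* Put $\Omega=\sum_{v\in e}\omega_v\ge m$. The numbers $m\omega_v/\Omega$ lie in $[0,1]$ and sum to $m$, so their vector is a convex combination of indicator vectors of $m$-sets. Hence there is a random $m$-set $B\subseteq e$ with $\Pr(v\in B)=m\omega_v/\Omega$.

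Choose a uniformly random injection $\lambda:V(R^+)\to B$. Each of $\lambda(x)$ and $\lambda(x^+)$ equals $v$ with probability $\omega_v/\Omega$. By Lemma 5, $X$ supports $(R,x)$ with probability $\Omega^{-1}\sum_v\omega_v\delta_R(v,X)$.

When it does, Lemma 6 with root set $\{x,x^+\}$ shows that $X+e$ supports $(R^+,x^+)$. Lemma 5 now gives the first inequality.

On the same event, $I_R(\lambda(x^+),e,X)=1$. Otherwise every generator of $W_R(\lambda(x),X)$ would have the factor $\xi_{\lambda(x^+)}$. Every leading set would then contain $\lambda(x^+)$, whereas $\lambda(V(R))$ does not. This gives the second inequality. ∎

Let $\chi_j(v,X)$ be the indicator that at least $j$ edges of $X$ contain $v$, and put
$$\omega_j(v,X)=\gamma+(1-\gamma)\chi_j(v,X).$$

**Lemma 10.** *Let $R$ be an ordinary tree on at most $m$ vertices, with root $x$, to which some edges of size one may have been added. If $R$ has $j\ge0$ edges in all, then*
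$$M(R):=\sum_{v\in V}\sum_{e\ni v}\mathbb E\big[\omega_j(v,X_e)\,(1-\delta_R(v,X_e))\big]\le\gamma jn .$$

*Proof.* We use induction on $j$. For $j=0$ we have $\delta_R=1$. In general, a vertex $v$ contributes $\gamma\alpha_v(R)+(1-\gamma)\beta_v(R)$ to $M(R)$, where
$$\alpha_v(R)=\sum_{e\ni v}\mathbb E[1-\delta_R(v,X_e)],\qquad
\beta_v(R)=\sum_{e\ni v}\mathbb E\big[\chi_j(v,X_e)(1-\delta_R(v,X_e))\big].$$

**Suppose $x$ lies in at least two edges.** Split $R$ into $R_1$ and $R_2$, sharing only the root $x$, with $j_1,j_2\ge1$ edges. For each $e\ni v$, apply Lemmas 6 and 7 in a frame with $\lambda(x)=v$, and average using Lemma 5. This gives $\alpha_v(R)\le\alpha_v(R_1)+\alpha_v(R_2)$.

The same inequality holds for $\beta_v$. If $d(v)<j$, then $\beta_v(R)=0$. Otherwise
$$\beta_v(R)+j=\sum_{e\ni v}\mathbb E\big[1-\chi_j(v,X_e)\,\delta_R(v,X_e)\big],$$
and likewise for $R_1$ and $R_2$. Repeat the preceding argument, now taking $\mathcal A_i$ to consist of the sets that support $(R_i,x)$ and contain at least $j_i$ edges through $v$. Every member of $\mathcal A_1\circ\mathcal A_2$ supports $(R,x)$ and contains at least $j$ edges through $v$. Hence
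$$\beta_v(R)+j\le\beta_v(R_1)+j_1+\beta_v(R_2)+j_2.$$
Thus $M(R)\le M(R_1)+M(R_2)\le\gamma jn$.

**Suppose $x$ lies in exactly one edge.** Define $M^+,\alpha_v^+,\beta_v^+$ by replacing $X_e$ with $X_e+e$ throughout. If the edge at $x$ has size one, it is all of $R$, and $M^+(R)=0$. Otherwise $R=R_1^+$, where $R_1$ has $j-1$ edges. For $v\in e$ we have $\omega_j(v,X_e+e)=\omega_{j-1}(v,X_e)$, so Lemma 9 gives $M^+(R)\le M(R_1)$. In both cases $M^+(R)\le\gamma(j-1)n$.

Telescoping as in (1) gives $\alpha_v\le\alpha_v^++1$. Also $\beta_v\le\beta_v^+$. Indeed, in each ordering the first $j$ edges at $v$ contribute nothing to $\beta_v$. For $i>j$, the contribution of the $i$th edge at $v$ to $\beta_v$ is at most that of the $(i-1)$st to $\beta_v^+$, by monotonicity of $\delta_R$. Therefore $M(R)\le M^+(R)+\gamma n\le\gamma jn$. ∎

### Hypergraphs with no skeleton

Assume now that $H$ has no copy of $T^\circ$.

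The tree induced by the internal vertices of $T$ has at least two end vertices, each adjacent to a leaf of $T$. Choose such an end vertex $y$ adjacent to the fewest leaves, say $b\ge1$. Put $a=k-1-b$. Since $k\ge m-1+2b$,
$$a-b=k-1-2b\ge m-2.\tag{3}$$

Let $R$ be obtained from $T^\circ$ by deleting $y$ and its $b+1$ edges, rooted at the internal neighbour of $y$. It has $m-1$ vertices and $a$ edges. Call $e\in E$ *active* if $E\setminus\{e\}$ contains a copy of $R$ with its root in $e$. Since $H$ has no copy of $T^\circ$, we have the following.

> (∗∗) If such a copy has edge set $F$ and its vertex map avoids $v\in e$, then $v$ lies in at most $b-1$ edges outside $F+e$. In particular $d(v)\le k-1$, and if $d(v)=k-1$ then $v$ lies in every edge of $F+e$.

Call $v$ *high* if $d(v)\ge k-1$, and *low* otherwise. Let $\iota(v)$ be the number of inactive edges containing $v$.

**Lemma 11.**
$$\sum_{v\text{ high}}\left(d(v)-k+1+\frac{\iota(v)}{d(v)}\right)\le\gamma\sum_{v\text{ low}}\min\{a,\,k-1-d(v)\}.$$

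*Proof.* Lemma 10 and the second inequality of Lemma 9 give
$$\sum_v\sum_{e\ni v}\mathbb E\big[\omega_a(v,X_e)(1-I_R(v,e,X_e))\big]\le\gamma an.\tag{4}$$
We bound from below the contribution of a vertex $v$ of degree $d$. Its first $a$ edges have weight $\gamma$, and the others have weight $1$. By (∗∗), $I_R(v,e,X_e)=0$ whenever at least $b$ edges at $v$ come after $e$.

* If $v$ is low, it contributes at least $\gamma\max\{d-b,0\}=\gamma a-\gamma\min\{a,k-1-d\}$.
* If $d=k-1$, its first $a=d-b$ edges contribute $\gamma a$. An inactive edge contributes a further $1$ when it is among the last $b$, which has probability $b/d$. The total is at least $\gamma a+\iota(v)/d$.
* If $d\ge k$, then $I_R(v,e,X_e)=0$ always. The contribution is $\gamma a+d-a=\gamma a+(d-k+1)+b$, and $b\ge\iota(v)/d$.

Substituting these bounds in (4) proves the lemma. ∎

Adapting a definition from [5], call a set of $k-1$ edges with at least $m$ common vertices a *cluster*. A vertex in the union of a cluster is *private* to it if all its edges belong to that cluster. The next lemma is essentially from [5].

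**Lemma 12.** *A vertex in the union of a cluster is private to it or has degree at most $b$. Distinct clusters share no edge.*

*Proof.* Suppose $u$ is in the union of a cluster $C$, is not private, and has degree greater than $b$. Choose $b+1$ edges at $u$, including one in $C$ and one outside $C$. Map $y$ to $u$, use a chosen edge of $C$ for the non-leaf edge at $y$, and use the others for its leaf edges. At least $k-1-b=a$ edges of $C$ remain. Use them, and $m-1$ common vertices of $C$ other than $u$, to embed $R$. This gives a copy of $T^\circ$, a contradiction.

If clusters $C$ and $C'$ share an edge, a common vertex of $C$ lies in the union of $C'$ and has degree at least $k-1>b$. It is therefore private to $C'$, which forces $C=C'$. ∎

**Lemma 13.** *An active edge with at least $m$ high vertices belongs to a cluster.*

*Proof.* Let $Z$ be the set of high vertices of the active edge $e$. Take a copy of $R$ witnessing that $e$ is active, with edge set $F$. Its vertex map avoids some $v\in Z$, and by (∗∗) this $v$ lies in all edges of $F+e$. Thus $v$ can replace any vertex of the copy, and so (∗∗) applies to every $u\in Z$. Each such $u$ lies in all $k-b$ edges of $F+e$ and in exactly $b-1$ other edges.

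If these other edges are the same for all $u\in Z$, they form a cluster together with $F+e$. Otherwise there are $u,u'\in Z$ and an edge $g$ containing $u'$ but not $u$. Let $y'\ne y$ be an internal vertex of $T$ adjacent to a leaf. Map the internal vertices injectively into $Z$, with $y\mapsto u$ and $y'\mapsto u'$. Use $g$ for a leaf edge at $y'$, and use the $b-1$ other edges at $u$ for leaf edges at $y$. Assign the edges of $F+e$ arbitrarily to the remaining $k-b$ edges. This is a copy of $T^\circ$, a contradiction. ∎

## 5. The equality case of Theorem 1

The hypergraphs described in Theorem 1 clearly attain equality. Conversely, suppose that $T$ is not a star and $\sum_vd(v)=(k-1)n$. By Lemma 8, $H$ has no copy of $T^\circ$, so Section 4 applies with $r=k+1$. Put
$$D=\sum_{v\text{ high}}(d(v)-k+1)=\sum_{v\text{ low}}(k-1-d(v)).$$
Lemma 11 gives $D+\sum_{v\text{ high}}\iota(v)/d(v)\le\gamma D$. Since $\gamma<1$, the hypergraph is $(k-1)$-regular and every edge is active.

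By Lemma 13, every edge belongs to a cluster. By Lemma 12, each vertex in the union of a cluster is private to it, and hence lies in all its $k-1$ edges. So each cluster is a component consisting of one edge of multiplicity $k-1$. ∎

## 6. Proof of Theorem 3

Since $m\le k-1$, the condition $r\ge3k-5$ implies $r\ge k+2m-3$. The stated construction has only $k-1$ edges in each component, so it has no copy of $T$.

Let $H$ be simple and $r$-uniform with no copy of $T$. We have $r\ge k+1$, so $H$ has no copy of $T^\circ$ by Lemma 8. Give each vertex a charge of $k-1$. We show that the total charge pays $r+1$ for every edge.

### Edges in clusters

A vertex private to a cluster gives all its charge to that cluster. Every other vertex gives $2$ to each cluster edge containing it. By Lemma 12 and (3), such a vertex spends at most $2b\le k-1$.

Each cluster receives at least $(k-1)(r+1)$. To see this, let $p$ be its number of private vertices.

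* If $p\ge r+1$, the private vertices suffice.
* If $p\le r-1$, the cluster receives at least $(k-1)(p+2(r-p))\ge(k-1)(r+1)$.
* If $p=r$, simplicity implies that at least $k-2$ of its edges have a non-private vertex. It receives at least $(k-1)r+2(k-2)\ge(k-1)(r+1)$.

### The remaining edges

Let $H_0=(V_0,E_0)$ consist of the edges in no cluster and the vertices they cover. Suppose $E_0\ne\varnothing$. We show that the charge left on $V_0$ exceeds $(r+1)|E_0|$.

Apply Section 4 to $H_0$. From here on $d$, $\iota$, *high*, *low* and *active* refer to $H_0$. Put
$$s=r-m+1\ge k+m-2,\qquad \mu(v)=\min\{a,\,k-1-d(v)\}.$$

As $H_0$ has no cluster, Lemma 13 shows that each active edge has at least $s$ low vertices. There must be a low vertex, since otherwise all edges would be inactive, contrary to Lemma 11. Counting active edges through their low vertices, and inactive edges through all their vertices, gives
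$$|E_0|\le\sum_{v\text{ low}}\frac{d(v)}s+\sum_{v\text{ high}}\frac{\iota(v)}r.\tag{5}$$

For a high vertex, $\iota\le(d-k+1)+(k-1)\iota/d$. Since $k-1\le r+1$, it follows that
$$d-k+1+\frac\iota r\le\frac{r+1}r\left(d-k+1+\frac\iota d\right).$$
Also $\gamma(r+1)/r<m/(r-1)\le m/s$. So Lemma 11 gives
$$\sum_{v\text{ high}}\left(d(v)-k+1+\frac{\iota(v)}r\right)<\frac ms\sum_{v\text{ low}}\mu(v).\tag{6}$$

Adding $r|E_0|=\sum_vd(v)$ to (5) and using (6), we obtain
$$(r+1)|E_0|<\sum_{v\text{ high}}(k-1)+\sum_{v\text{ low}}\left(d(v)+\frac{d(v)+m\mu(v)}s\right).\tag{7}$$
It remains to check that each $v\in V_0$ has enough charge left to pay its term in (7). Write $d=d(v)\ge1$.

**If $v$ lies in no cluster edge,** it still has charge $k-1$. This suffices when $v$ is high. When $v$ is low, $d\le(k-2)(k-1-d)$, and so
$$\frac{d+m\mu(v)}s\le\frac{(k-2+m)(k-1-d)}s\le k-1-d,$$
as required.

**If $v$ lies in a cluster edge,** it is not private, so its degree in $H$ is at most $b$. In particular it is low. Its remaining charge is at least $k-1-2(b-d)=h+2d$, where $h=a-b\ge m-2$ by (3). Since $\mu(v)\le a$, it suffices to show $d+ma\le(h+d)s$. This follows from its case $d=1$, namely
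$$ma+1\le(h+1)s.$$
If $h\ge m-1$, this holds because $s\ge a+1$. If $h=m-2$, then $s\ge k+h=2a+1$, and $(m-1)(2a+1)\ge ma+1$.

We have proved $(r+1)|E|\le(k-1)n$, with strict inequality when $E_0\ne\varnothing$.

### Equality

If equality holds, then $E_0$ is empty, every vertex spends all its charge, and every cluster receives exactly $(k-1)(r+1)$. Unless $T$ is a double star with centres of equal degree, (3) gives $2b<k-1$. Then every vertex must be private to a cluster. So the clusters are the components of $H$, and each has exactly $r+1$ vertices and $k-1$ edges. ∎
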